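# Lots of Aperiodic Sets from Very Few Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract**

Goodman-Strauss enforced 50,625 domino substitution systems (25,380 up to symmetry) with subsets of 211 tiles. We enforce all of them with subsets of sixteen tiles, one for each atomic symbol. Fifteen tiles do not have that many subsets. We also determine, asymptotically, how many aperiodic sets a set of $n$ tiles can contain. The answer is $(1-o(1))2^n$ if their tiling spaces must be pairwise non-homeomorphic, and $(1-o(1))\binom{n}{\lfloor n/2\rfloor}$ if these spaces must also be minimal. For Wang tiles we attain the optimal exponent in both counts.

---

A set of tiles is **aperiodic** if it tiles the plane, but never periodically. Such sets are now plentiful. Very general substitutions can be enforced by matching rules [4, 11, 17], there are infinite families tied to quadratic irrationals [7, 9, 10], and a single tile can be aperiodic [14].

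Goodman-Strauss [5] took up a different question: how many aperiodic sets can be drawn from *one* stock of tiles? He found 25,380 among 211 tiles, reported a variant with half a billion substitution systems among 84 tiles, and asked whether the ratio of tiles to tiling spaces has infimum $0$. We know of no later improvement of these counts.

The count needs some care. A union of $k$ mutually incompatible aperiodic sets has $2^k-1$ aperiodic subsets for free, but these are only disjoint unions of the same $k$ spaces. We therefore count tiling spaces up to homeomorphism, a stricter standard than the mutual local derivability used in [5], and we count minimal spaces separately.

**Subsets with prescribed tilings:** Our main tool, Theorem 1, assigns arbitrary Wang tilings to almost all subsets of a set of $n$ tiles. We obtain the following.

- Sixteen tiles suffice for every domino system in the main theorem of [5] (Theorem 2).
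- Fifteen tiles can have 29,791 aperiodic subsets with pairwise non-homeomorphic tiling spaces, while fourteen cannot have 25,380 subsets at all. Likewise 29 tiles are necessary and sufficient for half a billion. The best ratio for $n$ tiles is asymptotic to $n/2^n$ (Theorem 3).
- For minimal tiling spaces, Sperner's upper bound is asymptotically attained (Theorem 3).
- A set of $n$ Wang tiles can have $2^{n-O(\sqrt n\log^2n)}$ aperiodic subsets with minimal, pairwise non-homeomorphic tiling spaces (Theorem 4).

The tiles of Theorems 1–3 are unmarked disks, as in the definitions of [5], but their boundaries are far more intricate than those of the marked squares used there. Theorem 4 shows that the exponential growth rate does not depend on this.

**Earlier constructions:** Ollinger [12] simulated any Wang tile set with five polyominoes, Demaine and Langerman [2] with three polygons, and Stade [16] with two. We take our wheels and stars from [2], where the stars are called shurikens; a many-sided rotating tile appears earlier in [1]. The use of a small filler to impose arbitrary forbidden contacts follows [16].

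In those simulations each tile is indispensable, and each indispensable tile halves the number of subsets available to us. What is new here is that every role, including that of the filler, is shared among many tiles, and that the simulated tiling dictates which of them must be present.

**Organization of the paper:** Section 1 fixes terms and states the results we quote. Section 2 builds the tiles. Section 3 proves Theorems 1 and 2, Section 4 gives the counts, and Section 5 treats Wang tiles. Section 6 records what remains open.

# 1 Definitions

A **tile** is a closed topological disk in the plane. For a finite set $\mathcal T$ of tiles, the **tiling space** $\Sigma(\mathcal T)$ consists of all tilings by congruent copies of them, reflections allowed. Two tilings are close if they agree on a large disk after a small isometry. The space is **minimal** if every orbit of the isometry group is dense. An aperiodic set is **irreducible** if no proper subset admits a tiling.

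A **local map** between tiling spaces commutes with isometries and determines the image near each point from a patch of fixed radius about that point. Two spaces are **mutually locally derivable (MLD)** if there is a local bijection between them with local inverse. They are then homeomorphic. As in [5], $\mathcal T$ **enforces** a substitution system if a local map sends every tiling in $\Sigma(\mathcal T)$ to a hierarchical tiling of that system.

For a $\mathbb Z^2$-subshift $Z$, draw each configuration on labelled unit squares, each square carrying the coordinate frame. Let $\Sigma(Z)$ consist of all isometric images of these drawings. For a set $W$ of Wang tiles, $\Sigma(W)$ means $\Sigma(Z)$ for the subshift $Z$ of $W$-tilings.

**Domino substitutions:** The systems of [5] divide a domino into four children $\mathtt{s,t,u,v}$, each with four possible orientations. An **atomic symbol** is a child together with an orientation, so there are sixteen. A **symbol** $\mathtt S$ is a set of atomic symbols. It is **full** if it allows each child at least one orientation, and **deterministic** if it allows exactly one. Each of the $15^4=50625$ full symbols defines a substitution system $\sigma_{\mathtt S}$. We quote:

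> **[5, Theorem 2 and §4]** There is a set of 211 marked squares, whose tilings lie on a square lattice, with a subset $\mathcal T_{\mathtt S}$ for each full $\mathtt S$. These subsets increase with $\mathtt S$. Each is aperiodic and enforces $\sigma_{\mathtt S}$, through the map that erases the markings.

**Metallic mean tiles:** For $h\ge1$ put $\beta_h=(h+\sqrt{h^2+4})/2$ and $F_h=\mathbb Q(\beta_h)$. We quote Labbé's theorems:

> **[9, Theorems A, C, D and Corollary B; 10, Theorem A]** There is a Wang tile set $C_h$ whose subshift $\Omega_h$ is aperiodic and minimal. It is generated by a primitive, expansive rectangular substitution with Perron eigenvalue $\beta_h^2$. The colors of $C_h$ lie in $\{0,\dots,h+1\}^3$, and membership in $C_h$ is decided by a fixed list of additions and comparisons.

For an invariant probability measure $\mu$ on a subshift, let $\Gamma(\mu)$ be the group generated by the measures of clopen sets. We need two standard consequences.

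**(a)** *$\Omega_h$ has a unique invariant probability measure $\mu_h$, and $\Gamma(\mu_h)$ spans $F_h$ over $\mathbb Q$.* Indeed, the frequencies of the patterns of a given size form the normalized Perron vector of the primitive substitution induced on those patterns. Its matrix is integral, with Perron eigenvalue $\beta_h^2$. So the frequencies lie in $\mathbb Q(\beta_h^2)=F_h$, and they are not all rational.

**(b)** *At most $2\log_2(H+1)$ values $h\le H$ give the same field. In particular there are infinitely many fields $F_h$.* Indeed, the $\beta_h$ are distinct units with $1<\beta_h<h+1$. Each is a power of the fundamental unit of $F_h$, which exceeds $\sqrt2$.

# 2 The underlying wheels, stars and bars

Fix a finite Wang tile set $W$, a finite set $I_1$ of wheel names and a finite set $I_2$ of star names. Fix also maps $a:W\to I_1$ and $b:W\to I_2$, an integer $M\ge2$, and an injection $r:W\to\{0,\dots,M-1\}$. Put $N=4M$.

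## 2.1 Wheels and stars

Center a regular $N$-gon at each point of a square lattice, so that each shares a side with its four neighbors. These polygons are **wheels**. The gaps between them are **stars**. A star is bounded by four concave chains of $M-1$ sides. It has four tips of angle $4\pi/N$, and its other angles are reflex. We call this the **reference tiling**.

A side of a wheel has **direction** $d\in\mathbb Z/N$ if its outward normal makes the angle $2\pi d/N$ with the east. Number each side of a star by the direction of the wheel side that it meets. Each $d\notin M\mathbb Z$ occurs once, and the sides $0<d<M$ meet the wheel to the southwest. This numbering defines the *standard orientation* of a star.

Take one wheel for each name in $I_1$, with its sides numbered counterclockwise by $\mathbb Z/N$, and one numbered star for each name in $I_2$. A wheel **shows** $w\in W$ if its name is $a(w)$ and its side $r(w)+d$ has direction $d$. The following unordered pairs of sides are **legal**, and no others.

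1. Side $r(w)+d$ of wheel $a(w)$ with side $d$ of a star, provided that the star is $b(w)$ when $0<d<M$.
2. Side $r(w)$ of $a(w)$ with side $r(w')+2M$ of $a(w')$, when $w'$ may lie immediately east of $w$.
3. Side $r(w)+M$ of $a(w)$ with side $r(w')+3M$ of $a(w')$, when $w'$ may lie immediately north of $w$.

No side is legal with itself.

**Lemma 1** *Up to a direct isometry, the side-to-side tilings by unreflected wheels and stars in which all contacts are legal are exactly the following. The polygons form the reference tiling, the wheels show a $W$-tiling, and each star is in standard orientation and has name $b(w)$, where $w$ is shown to its southwest.*

**Proof** The tilings described have only legal contacts. Conversely, take a tiling with legal contacts. The angle of a wheel lies strictly between $2\pi/3$ and $\pi$, so there is a star. Choose coordinates putting it in a reference position, in standard orientation.

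Stars cannot share sides, so each of its sides meets a wheel. A side determines the regular $N$-gon beyond it, so the four surrounding reference positions hold wheels. By rule 1 each shows a tile of $W$, which is unique because $r$ is injective. Rule 1 also gives the star the stated name.

Consider two of these wheels that share a side. At the far end of that side they leave an angle $4\pi/N$, which only a single tip can fill. So the next reference gap holds a star. Suppose that it is turned through $j$ right angles from standard orientation, and that one of the two wheels shows $w$. Rule 1 puts $r(w)+jM$ in $\{0,\dots,M-1\}$ modulo $N$, so $j\equiv0\pmod 4$.

By induction the whole tiling is the reference tiling, with all stars in standard orientation. The side numbers $r(w)+jM$, for $0\le j<4$, determine both $w$ and $j$. So rules 2 and 3 say exactly that the tiles shown form a $W$-tiling. ∎

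## 2.2 Slots, locks and bars

List the ordered pairs of sides that are not legal as $(f_1,g_1),\dots,(f_J,g_J)$. Here sides of differently named polygons count as different.

Give every side **slots** $\pm1,\dots,\pm(J+1)$. Slot $i$ is the unit segment centered at signed distance $3i$, counterclockwise, from the midpoint. When two sides meet, slot $i$ of one faces slot $-i$ of the other.

For $1\le i\le J$, **flag** slot $i$ of $f_i$ and slot $-i$ of $g_i$. The slots $\pm(J+1)$ are **spare** and are never flagged. Thus

$$\text{two sides bring flagged slots face to face if and only if they are not a legal pair.}\tag{1}$$

Since $(f,f)$ is on the list, every side $f$ has a positive slot that is flagged on no other side.

A **bead** is a unit square with two opposite sides replaced by outward bulges congruent to the arc $y=\frac14(\frac14-x^2)$, $|x|\le\frac12$. A **bar** of length $\ell$ is a row of $\ell$ beads joined along their straight sides.

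Each slot will be assigned an integer **depth** $z$, in such a way that the depths reveal the flags. We turn each wheel and star into a tile, called a **host**, as follows.

- At a slot with $z>0$, cut a bar of length $z$ out of the polygon, perpendicular to the side.
- At a slot with $z<0$, attach a bar of length $|z|$ pointing outward.
- Replace the middle unit segment of each side by a **lock**, the arc $y=x(\frac14-x^2)$, $|x|\le\frac12$, with $x$ running counterclockwise and $y$ outward.

The common side length is chosen last. Take it so large that the changes to each side lie in a disk about its midpoint, and that these disks are disjoint and meet no other side. Take it also so large that each host retains two thirds of the area of its polygon, and is too big to fit in a bar whose length is a sum of two depths.

The locks and flags ensure that a host has no symmetry, and that different names give non-congruent hosts.

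**Lemma 2** *The tilings by a set $\mathcal T$ of hosts and bars are exactly those obtained as follows. Take a side-to-side tiling by the polygons of hosts in $\mathcal T$, all of one handedness, in which the depths of any two facing slots have sum $\lambda\ge0$. For each such pair of slots, write $\lambda$ as an ordered sum of lengths of bars in $\mathcal T$, and stack those bars in the gap.*

**Proof** This procedure clearly produces tilings. Conversely, take any tiling by $\mathcal T$. It is locally finite, so each curved arc of a tile shares a subarc with a boundary piece of some other tile. The two pieces then lie on the same algebraic curve.

Our parabolic arcs are centered at the vertex of the parabola, and our locks at the inflection point of the cubic. Hence the two arcs coincide entirely. In particular a convex parabolic arc must meet a concave one. Bars have no concave arcs, so the tiling contains a host.

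An isometry of the cubic fixes its inflection point and preserves its asymptotic direction. So the only nontrivial one is the half-turn. Therefore each lock meets the lock of another host of the same handedness, and the two underlying polygons share that whole side, from opposite sides.

It follows that the number of underlying polygons covering a point is a constant $\kappa\ge1$ away from their sides. The hosts have disjoint interiors and retain two thirds of the area of their polygons. Comparing areas in a large disk gives $\kappa\le3/2$, so $\kappa=1$. The polygons therefore tile side-to-side, all with one handedness.

Facing slots with $\lambda<0$ would make two hosts overlap. If $\lambda\ge0$, they leave a pocket shaped like a bar of length $\lambda$, and the hosts cover everything except these pockets. Only bars fit in a pocket. Each bulge of such a bar must coincide with an arc of the pocket wall, so the bar occupies consecutive beads of the pocket. ∎

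## 2.3 Blocks

Suppose we are given Wang tile sets $W_A$, indexed by finitely many $A$, and an integer $k$. Cut each tile of each $W_A$ into a $k\times k$ **block** of smaller Wang tiles, which we call **cells**. Give the interior edges of each block colors used nowhere else. On the outer edges record $A$, the original color, and the position along the block.

The cells form a Wang tile set $W$. Its tilings are exactly the subdivided tilings by a single $W_A$. When we apply §§2.1–2.2 to this $W$, we finally rescale so that $k$ lattice steps have length one.

# 3 50625 aperiodic subsets of sixteen tiles

Partition an $n$-element set $I$ into three nonempty classes $I_1,I_2,I_3$. Call $A\subseteq I$ **complete** if it meets all three. Given tiles $t_i$ for $i\in I$, write $\mathcal T(B)=\{t_i:i\in B\}$.

**Theorem 1** *For each complete $A$ let $W_A$ be any Wang tile set, possibly empty. There are $n$ tiles $t_i$, and a single local map $\Phi$ on $\Sigma(\mathcal T(I))$, such that for every $B\subseteq I$,*

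$$\Phi\big(\Sigma(\mathcal T(B))\big)=\bigsqcup_{A\subseteq B,\ A\text{ complete}}\Sigma(W_A).$$

*On $\Sigma(\mathcal T(B))$ the map $\Phi$ has a local right inverse. If $|B\cap I_3|=1$, this is an inverse.*

**Theorem 2** *There are sixteen tiles $t_\alpha$, one for each atomic symbol, such that $\{t_\alpha:\alpha\in\mathtt S\}$ admits a tiling if and only if $\mathtt S$ is full. In that case the set is aperiodic and enforces $\sigma_{\mathtt S}$. More precisely, one local map, independent of $\mathtt S$, carries its tiling space onto $\Sigma(\mathcal T_{\mathtt S})$. If $\mathtt S$ is deterministic, the set has four tiles and is irreducible.*

Since $2^{15}<50625$, no smaller set can give each full symbol a subset of its own.

## 3.1 Proof of Theorem 1

The classes $I_1$, $I_2$ and $I_3$ will name the wheels, stars and bars. Lemma 1 already dictates the wheels and stars, and we dictate the bars by congruences.

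Form $W$ as in §2.3, with $k^2\ge n$. Give each cell $w$ coming from $W_A$ three names

$$a(w)\in A\cap I_1,\qquad b(w)\in A\cap I_2,\qquad c(w)\in A\cap I_3,$$

in such a way that every element of $A$ occurs in every block.

Choose distinct primes $p_j$ for $j\in I_3$, and let $Q$ be their product. Let $t_j$ be the bar of length $\ell_j=Q/p_j$. Take $M$ to be a multiple of $Q$, large enough that there is an injection $r:W\to\{0,\dots,M-1\}$ with

$$r(w)\equiv\ell_{c(w)}\pmod Q.$$

Write $[x]$ for the least nonnegative residue of $x$ modulo $Q$. Assign depths as follows.

| slot | depth |
|---|---|
| flagged | $-Q$ |
| unflagged and not spare | $Q$ |
| spare, on side $e$ of a wheel | $[e]$ |
| spare, on side $d$ of a star | $[-d]$ |

By (1), an illegal contact produces $\lambda=-2Q$. So by Lemmas 1 and 2, the hosts in any tiling show a $W$-tiling, and thus a tiling by some $W_A$. This defines $\Phi$. It is local, since any star reveals the frame and any wheel reveals its cell.

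Now consider the pockets at legal contacts.

- Slots that are not spare give $\lambda=0$ or $2Q$. Copies of any one bar fill these.
- Between a star and a wheel showing $w$, the spare slots give $\lambda=[r(w)+d]+[-d]$, which is $\ell_{c(w)}$ or $\ell_{c(w)}+Q$. Copies of the bar $c(w)$ fill these. Moreover *every* filling uses that bar, since $p_{c(w)}$ divides all the other bar lengths and does not divide $\lambda$.
- Between wheels showing $w$ and $w'$, the spare slots give $\lambda=\ell_{c(w)}+\ell_{c(w')}$. The bars $c(w)$ and $c(w')$ fill these.

Thus a $W$-tiling is realized by $\mathcal T(B)$ if and only if $B$ contains $a(w)$, $b(w)$ and $c(w)$ for each of its cells $w$. For a tiling coming from $W_A$, this says that $A\subseteq B$.

Filling each pocket by a fixed rule, using only the bars named by the adjacent wheels, gives the local right inverse. If $B$ contains only one bar, the filling is unique. ∎

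## 3.2 Proof of Theorem 2

For full $\mathtt S$, let $W_{\mathtt S}$ have as its tiles the $2\times2$ patches of $\mathcal T_{\mathtt S}$ on the standard lattice, with their $1\times2$ and $2\times1$ halves as edge colors. The matching conditions of $\mathcal T_{\mathtt S}$ involve only squares sharing an edge or a vertex. So $\Sigma(W_{\mathtt S})$ is $\Sigma(\mathcal T_{\mathtt S})$ together with a choice of frame for the lattice. Let $\Psi$ be the local map that forgets the frame.

Apply Theorem 1 with $I$ the set of atomic symbols. Let $I_1$ consist of the four for $\mathtt s$, $I_2$ of the eight for $\mathtt t$ and $\mathtt u$, and $I_3$ of the four for $\mathtt v$. Every full symbol is complete. For the remaining complete sets $A$, take $W_A$ empty.

A symbol that is not full contains no full symbol, so its tiles admit no tiling. For full $\mathtt S$,

$$\Psi\Phi\big(\Sigma(\mathcal T(\mathtt S))\big)=\bigcup_{\mathtt S'\subseteq\mathtt S,\ \mathtt S'\text{ full}}\Sigma(\mathcal T_{\mathtt S'})=\Sigma(\mathcal T_{\mathtt S}).$$

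Local maps preserve periods, so $\mathcal T(\mathtt S)$ is aperiodic. Composing with the erasing map shows that it enforces $\sigma_{\mathtt S}$. Finally, no proper subset of a deterministic symbol is full. ∎

For deterministic $\mathtt S$, the map $\Psi\Phi$ forgets only the frame. For other symbols it may forget more, such as the fillings of the pockets. Theorem 2 does not classify the 50,625 spaces; we now turn to distinguishing spaces.

# 4 Counting aperiodic subsets and tiling spaces

Let $D(n)$ be the largest number of aperiodic subsets, with pairwise non-homeomorphic tiling spaces, in a set of $n$ tiles. Define $D_{\min}(n)$ in the same way, counting only minimal tiling spaces.

**Theorem 3**

1. *If $n=n_1+n_2+n_3$ with each $n_i\ge1$, then*
$$(2^{n_1}-1)(2^{n_2}-1)(2^{n_3}-1)\le D(n)<2^n.$$
*In particular $D(n)=(1-O(2^{-n/3}))\,2^n$.*

2. *For some $c>0$ and all large $n$,*
$$\big(1-e^{-cn^{1/3}}\big)\binom n{\lfloor n/2\rfloor}\le D_{\min}(n)\le\binom n{\lfloor n/2\rfloor}.$$
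*The lower bound is attained by irreducible subsets, each with tiling space MLD to a self-similar space $\Sigma(\Omega_h)$.*

The splittings $5+5+5$ and $9+10+10$ give $D(15)\ge29791$ and $D(29)>5\cdot10^8$.

The upper bound in part 1 is trivial. In part 2, a tiling space contained in a minimal one equals it. So the subsets counted form an antichain, and Sperner's theorem [15] applies. Irreducible subsets form an antichain too, so the same bound holds for them.

## 4.1 Telling the spaces apart

The next lemma is a form of the familiar principle that homeomorphisms of tiling spaces induce orbit equivalences of transversals; compare [6].

**Lemma 3** *Let $Z,Z'$ be subshifts with $\Sigma(Z)$ homeomorphic to $\Sigma(Z')$. If $Z$ contains a conjugate copy $Y$ of $\Omega_h$, then $Z'$ contains a minimal subshift $Y'$ with this property: whenever $Y'$ factors onto $\Omega_{h'}$, we have $F_{h'}=F_h$.*

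**Proof** Locally, $\Sigma(Z)$ is a product $E\times U$ of a small connected open set of isometries and a clopen subset of $Z$. Its path components are the orbits of the direct isometries.

Let $\Sigma^+(Y)$ be the half of $\Sigma(Y)$ with positive frames. It is a closed union of path components, each of which is dense in it. The homeomorphism $\eta$ preserves these properties. So $\eta$ carries $\Sigma^+(Y)$ onto one half of $\Sigma(Y')$, for some minimal $Y'\subseteq Z'$.

Choose a product neighborhood $E\times U$ in $\Sigma^+(Y)$ that $\eta$ maps into a product neighborhood $E'\times U'$ in $\Sigma(Y')$. By connectedness, $\eta(E\times\{y\})\subseteq E'\times\{\theta(y)\}$ for a continuous map $\theta:U\to U'$. The same construction for $\eta^{-1}$ gives a local inverse. After shrinking $U$, then, $\theta$ is a homeomorphism onto a clopen set $V\subseteq Y'$. Since $\eta$ preserves path components, $y$ and $y'$ lie in one $\mathbb Z^2$-orbit exactly when $\theta(y)$ and $\theta(y')$ do.

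Any partial translation of $V$ therefore pulls back to a piecewise translation of $U$, and this preserves $\mu_h$. So $\theta_*(\mu_h|_U)$ is invariant under partial translations of $V$. By minimality, finitely many translates of $V$ cover $Y'$, and this measure extends to a finite invariant measure on $Y'$. Normalize it to a probability measure $\nu$.

Every clopen subset of $Y$ is a finite disjoint union of translates of clopen subsets of $U$. The same holds for $Y'$ and $V$. Hence $\Gamma(\nu)=\gamma\,\Gamma(\mu_h)$ for some $\gamma>0$.

If $Y'$ factors onto $\Omega_{h'}$, then $\nu$ projects to $\mu_{h'}$, so $\Gamma(\mu_{h'})\subseteq\Gamma(\nu)$. By (a), $F_{h'}\subseteq\gamma F_h$. Since $1\in F_{h'}$, we have $\gamma\in F_h$, and the two quadratic fields coincide. ∎

In particular, $\Sigma(\Omega_h)$ and $\Sigma(\Omega_{h'})$ are not homeomorphic when $F_h\ne F_{h'}$.

## 4.2 Proof of the first lower bound

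Use (b) to choose integers $h(A)$, one for each complete $A$, with pairwise different fields. Apply Theorem 1 with $W_A=C_{h(A)}$. For complete $B$, the set $\mathcal T(B)$ is aperiodic.

Its tiling space is MLD to $\Sigma(Z_B)$, where the subshift $Z_B$ records the blocks and the fillings of their pockets. The right inverse of $\Phi$ embeds $\Omega_{h(B)}$ in $Z_B$. Through $\Phi$, every minimal subshift of $Z_B$ factors onto $\Omega_{h(A)}$ for some $A\subseteq B$.

Suppose that the spaces for $B$ and $B'$ are homeomorphic. Lemma 3 gives $A\subseteq B'$ with $F_{h(A)}=F_{h(B)}$, so $B=A\subseteq B'$. By symmetry $B=B'$. Counting the complete sets finishes the proof. ∎

## 4.3 Proof of the second lower bound

The bars of §3.1 can fill a pocket in many ways, which destroys minimality. We now choose depths so that each pocket holds exactly one bar, determined by the two hosts.

**The tiles.** Put $q=\lfloor n^{1/3}\rfloor$. For each $i$ with $2\le i\le2q$, take a **short bar** of index $i$ and length $6q+i$, and a **long bar** of index $i$ and length $8q+i$.

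The remaining tiles are hosts. Each is a wheel or a star and has a **type** $(x,y)\in\{1,\dots,q\}^2$. Distribute the hosts evenly among these $2q^2$ kinds. For large $n$ there are at least $q/3$ of each kind. On a host of type $(x,y)$, flagged slots have depth $2q+x$, and all other slots have depth $4q+y$.

Two flagged slots give $0<\lambda\le6q$, which no bar can fill. So again only legal contacts occur. Every pocket has $\lambda\le10q$, which is too short for two bars.

At a legal contact, each side has a flagged slot facing an unflagged one, and the spare slots face each other. So a legal contact between types $(x,y)$ and $(x',y')$ has a unique filling, and it uses precisely

$$\text{the long bar of index }y+y',\qquad\text{the short bars of indices }x+y'\text{ and }x'+y.\tag{2}$$

Say that two hosts are **linked in $A$** if the set $A$ of tiles contains the bars (2).

**Rich subsets.** Call $A$ **rich** if it satisfies two conditions.

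- (R1) $A$ contains a wheel and a star of every type.
- (R2) For each $E\subseteq\{1,\dots,q\}$ with $|E|\le16$, there is $t\in\{1,\dots,q\}$ such that $A$ contains both bars of every index in $t+E$.

A uniformly random subset fails (R1) with probability at most $2q^22^{-q/3}$. For fixed $E$, a greedy choice gives at least $q/241$ values of $t$ with pairwise disjoint translates $t+E$. These succeed independently, each with probability at least $2^{-32}$. So (R2) fails with probability at most $(q+1)^{16}(1-2^{-32})^{q/241}$.

Since $\binom n{\lfloor n/2\rfloor}\ge2^n/(n+1)$, all but a fraction $e^{-cn^{1/3}}$ of the sets of size $\lfloor n/2\rfloor$ are rich, for some $c>0$ and all large $n$.

**Claim.** *Let $A$ be rich and $k=4n$. The positions of the reference tiling can be assigned hosts of $A$, with period $k$ in both directions, so that adjacent hosts are linked in $A$, every host of $A$ occurs, and every bar of $A$ is called for by (2).*

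First, every bar of $A$ is called for by some pair of wheels linked in $A$.

- For a long bar, write its index as $y+y'$. Apply (R2) to $\{y,y'\}$ to get $t$, and use the types $(t,y)$ and $(t,y')$.
- For a short bar, write its index as $x+y'$. Apply (R2) to $\{y'\}$ to get $y$, and then to $\{y\}$ to get $x'$. Use the types $(x,y)$ and $(x',y')$.

In both cases (R1) supplies the wheels.

On the $k\times k$ torus, place each host of $A$ once, and place one such adjacent pair for each bar of $A$. Space these placements four lattice steps apart, so that no two are adjacent.

Fill the other positions one at a time. A position has at most eight neighbors. Let $E$ consist of the coordinates of the types already placed at those neighbors, and take $t$ from (R2). By (2), a host of type $(t,t)$ is linked to all of them, and (R1) supplies it as a wheel or a star. This proves the claim.

**Conclusion.** For each rich $A$ of size $\lfloor n/2\rfloor$, put $W_A=C_{h(A)}$, with pairwise different fields. Form $W$ as in §2.3 with $k=4n$. Define $a$ and $b$ on each block by the assignment in the claim, and take any injection $r$, with $M$ large enough.

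By Lemmas 1 and 2, tilings by our $n$ tiles correspond bijectively, and locally in both directions, to tilings by the sets $W_A$. A tiling coming from $W_A$ uses exactly the tiles of $A$. No one of these sets $A$ contains another. So the tiling space of $A$ is MLD to $\Sigma(\Omega_{h(A)})$, and no proper subset of $A$ tiles. These spaces are minimal and, by Lemma 3, pairwise non-homeomorphic. ∎

# 5 Exponentially many aperiodic subsets of $n$ Wang tiles

A Wang tile has only four colors, so information can no longer be stored in its boundary. We store it in the choice of subset, and read it with a machine built from few tiles.

**Theorem 4** *For all large $n$ there is a set of $n$ Wang tiles with at least $2^{n-O(\sqrt n\log^2n)}$ irreducible aperiodic subsets whose tiling spaces are minimal and pairwise non-homeomorphic. Each of these spaces is MLD to a rescaled $\Sigma(\Omega_h)$.*

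The proof uses Turing machine tiles [13] and macro-tiles in the manner of [3]. The point is to keep the number of auxiliary tiles small.

## 5.1 The simulated tiles

Let $m\ge2$. Call $A\subseteq\{0,\dots,m^2-1\}$ **balanced** if $|A|=\lfloor m^2/2\rfloor$, and put $h(A)=\sum_{i\in A}2^i$. Let $\mathcal W$ be the union of the sets $C_{h(A)}$ over balanced $A$, with every color tagged by $A$.

Since $h(A)+1<2^{m^2}$, a tile of $\mathcal W$ can be written as a word

$$e_0f_0\,e_1f_1\cdots e_{m^2-1}f_{m^2-1}\tag{3}$$

over a fixed alphabet. Here $e_i=1$ if $i\in A$ and $e_i=0$ otherwise. The letter $f_i$ has west, east, south and north components. Each component holds the $i$th bit of the tag and the $i$th bits of the three coordinates of that color.

One deterministic Turing machine, independent of $m$, recognizes these words in polynomial time. Choose a power of two $d=O(\log m)$ such that $P=2^d$ exceeds both its running time and $2m^2$ by at least $4$.

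## 5.2 Four layers

**The grid.** Consider tiles with horizontal colors (index in $\mathbb Z/d$, carry, signal) and vertical colors (index, bit). The index increases by one along a row and is constant along a column.

Each group of $d$ columns holds a binary number, and each row adds one to it. That is, a carry enters at index $0$, and the carry out of index $d-1$ is discarded. The signal is constant along each row and must equal every discarded carry in that row.

All the counters are thus synchronized, and the signal is on in every $P$th row. This takes at most $8d$ tiles.

Superimpose a transposed copy, and require both indices to be $0$ where a signalled row meets a signalled column. Since $d$ divides $P$, these $O(d^2)$ tiles admit exactly one tiling up to translation. It divides the plane into $P\times P$ squares, whose rows and columns we number from $0$. At the cost of a constant factor, we also mark the sides, the diagonal and the top two rows of each square.

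**The letters.** Within a square, each column carries one letter or a blank. The last layer will force these to have the form (3), followed by blanks.

Across the top of the square, the north component of each $f_i$ must match the south component in the column above. From the diagonal position of each column, the west and east components of its letter run left and right along that row. They must match across the sides of the square. Columns without an $f_i$ send blanks.

This layer has boundedly many tiles, and it makes the colors of neighboring squares agree.

**The machine.** Rows $0,\dots,P-3$ of each square hold successive configurations of the machine. It starts in column $0$, with the letters as input, and may not leave the square. It idles once it halts, and must have accepted by row $P-3$. This layer has boundedly many tiles and is blank in the top two rows.

**The switches.** The top two rows count pairs of columns in base $m$, starting from zero at the left side. The horizontal colors of row $P-2$ hold the parity of the column and the low digit $u$. Those of row $P-1$ hold the high digit $v$, and carries pass between the rows.

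When the count overflows, both rows become idle until the right side of the square. While they are active, even columns must carry a bit and odd columns a letter $f$. While they are idle, columns must be blank. This forces the form (3).

Finally, in column $2i$, where $i=u+mv$, suppose that $e_i=1$. We then require the edge between the two rows to display $v$, and the upper tile checks this. Call the lower tile the **switch** $i$. Every other tile of this layer involves at most one of $u$ and $v$, so there are $O(m)$ of them.

## 5.3 Proof of Theorem 4

Keep those combinations of the four layers that occur in some tiling. Apart from switches there are $O(md^2)$.

Switch $i$ occurs only at position $(2i,P-2)$ of a square. There the grid is determined, the letter is $1$, and the horizontal wires and the machine layer are blank. So each switch is a single tile, and the total is $m^2+O(m\log^2m)$. Take $m$ as large as possible with this total at most $n$, and pad with tiles that match nothing. Then $m^2=n-O(\sqrt n\log^2n)$.

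Each square holds the word of a tile of $\mathcal W$, and that word determines all its layers. So our tilings are exactly the $\mathcal W$-tilings, magnified $P$ times. A tiling with tag $A$ uses exactly the switches in $A$.

Let $\mathcal V_A$ be the set of tiles that occur in tilings with tag $A$. A tiling by $\mathcal V_A$ has a balanced tag contained in $A$, and hence equal to $A$. So $\Sigma(\mathcal V_A)$ is MLD to a rescaled $\Sigma(\Omega_{h(A)})$, and is minimal and aperiodic. By minimality of $\Omega_{h(A)}$, every tile of $\mathcal V_A$ occurs in each of its tilings, so $\mathcal V_A$ is irreducible.

The integers $h(A)$ are distinct and less than $2^{m^2}$. By (b) they give at least

$$\frac1{2m^2}\binom{m^2}{\lfloor m^2/2\rfloor}=2^{\,n-O(\sqrt n\log^2n)}$$

different fields. Lemma 3 completes the proof. ∎

# 6 Exact bounds

It is natural to ask whether Sperner's bound can be attained exactly. For Wang tiles it cannot, by a familiar telescoping argument going back to Kari's tiles [8].

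**Proposition 1** *For $n\ge2$, a set of $n$ Wang tiles has fewer than $\binom n{\lfloor n/2\rfloor}$ irreducible aperiodic subsets.*

**Proof** Otherwise, by the equality case of Sperner's theorem, all subsets of some size $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ are aperiodic. Then no tile has both pairs of opposite colors equal.

Regard horizontal and vertical colors as different, and replace the colors by rationally independent real numbers. Give each tile the weight east $-$ west $+$ north $-$ south, which is nonzero. Some $k$ tiles have weights of one sign.

In a tiling by these, the total weight of an $R\times R$ square would have order $R^2$. But that sum telescopes to $O(R)$, a contradiction. ∎

We have not settled three finer questions.

- Can disks attain Sperner's bound exactly for large $n$?
- Can Wang tiles attain it up to a factor $1-o(1)$?
- If one asks for only one symbol from each of the 25,380 classes of [5], with a subset for each and a common decoding map, is the least number of tiles fifteen or sixteen? Counting excludes fourteen, and Theorem 2 gives sixteen.
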